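\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bA}{{\bf A}}
\newcommand{\ba}{{\bf a}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{A Uniform Trace Formula for Products of Diagonal Matrix Elements
in Weakly Nonintegrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a trace formula for $\sum_n F(A_{nn},B_{nn},\ldots)\delta(E-E_n)$,
with $F$ any smooth function, for Hamiltonians $H_0(I)+\epsilon V(I,\theta)$
with two freedoms. It holds for the exact eigenstates, after a generic
perturbation of arbitrarily high order in $\hbar$, and its error is bounded
uniformly for $0\le\epsilon\le\hbar^{1-\alpha}$ with some $\alpha>0$.
Each rational torus is weighted by an integral over the phase space of a
pendulum. For $\epsilon\ll\hbar$ we obtain the Berry--Tabor product rule
conjectured by Main and Wunner, which Hortikar and Srednicki left open.
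For $\epsilon\gg\hbar$ we obtain the weight $A_pB_p\cdots$ for isolated orbits,
with logarithmic corrections, provided that no separatrix of the pendulum joins
two different unstable orbits. Without this proviso that weight can be wrong
at leading order.
\end{abstract}

\maketitle

\section{Introduction}

Main and Wunner \cite{mw} studied the density of states weighted by a product
of diagonal matrix elements,
\begin{equation}
\rho^{(A,B,\ldots)}=\sum_n A_{nn}B_{nn}\cdots\delta(E-E_n).
\label{rho}
\end{equation}
On numerical grounds they conjectured that, when the periodic orbits are
isolated,
\begin{equation}
\rho^{(A,B,\ldots)}\simeq\rho_0^{(A,B,\ldots)}
+\frac{1}{\pi\hbar}\sum_p A_pB_p\cdots w_p .
\label{mw}
\end{equation}
Here $\rho_0$ is smooth in $E$, $A_p$ is the time average of $A$ on the orbit
$p$, and $w_p$ is that orbit's term in Gutzwiller's formula \cite{gutz}.
For integrable systems they conjectured the same rule, with torus averages
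multiplying the terms of the Berry--Tabor formula \cite{bt}.

For one operator, Eq.~(\ref{rho}) is a trace and is well understood
\cite{efmw,crr}. For two or more it depends on the individual eigenstates.
Hortikar and Srednicki \cite{hs} derived Eq.~(\ref{mw}) for chaotic systems
from a formula of Wilkinson \cite{wilk}. As they point out, their argument uses
that formula at the Heisenberg time and beyond, where it is not established.
They left the integrable case open, and it is listed as open again in
\cite{wmw}.

Here we prove, with an error bound, a single formula that covers integrable
systems, weakly perturbed systems with isolated orbits, and the transition
between them. Both conjectured rules are limits of it. In the transition
neither rule holds, and the formula also shows when Eq.~(\ref{mw}) fails for
isolated orbits. We make no claim about strongly chaotic systems.

We use action-angle variables
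$(I,\theta)\in\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)^2$.
The Hilbert space has an orthonormal basis $|I\rangle$,
$I\in\hbar(\mathbb Z^2+\beta)$, where $\beta$ accounts for Maslov indices or
fluxes. A symbol $A=\sum_qA_q(I)e^{iq\cdot\theta}$ has the Weyl quantization
\begin{equation}
\langle I+\hbar q|\hat A|I\rangle=A_q(I+\tfrac12\hbar q).
\end{equation}
Let $H=H_0(I)+\epsilon V(I,\theta)$, and fix $E>\min H_0$. We assume that $H_0$
is smooth, with uniformly positive Hessian and bounded derivatives of order two
and higher. The symbols $V$ and $\bA=(A,B,\ldots)$ are real and bounded with
all their derivatives, and $V$ is a trigonometric polynomial in $\theta$.
We write $\omega=\nabla H_0$ and $\kappa=\epsilon/\hbar$.

Degeneracies would make Eq.~(\ref{rho}) depend on the choice of basis, so we
lift them. Fix any $M\ge2$ and put
\begin{equation}
\hat H_s=\hat H+\sum_i s_i\hat P_i,\qquad 0\le s_i\le\hbar^M .
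\label{Hs}
\end{equation}
Here $P_1=I_1$ and $P_2=I_2$. The remaining $P_i$ are $\cos q\cdot\theta$ and
$\sin q\cdot\theta$, where $q$ runs over the primitive integer vectors parallel
to a nonzero harmonic of $V$. Let $|n\rangle$ be any orthonormal eigenbasis of
$\hat H_s$. For smooth $F$ and a time cutoff $g\in C_c^\infty(\mathbb R)$,
define
\begin{equation}
\rho^F=\sum_nF(\bA_{nn})\,\delta_g(E-E_n),\qquad
\delta_g(E)=\int\frac{dt}{2\pi\hbar}\,g(t)e^{iEt/\hbar}.
\end{equation}

For each primitive $m\in\mathbb Z^2$ there is exactly one torus $I_m$ of energy
$E$ with $\omega(I_m)=2\pi m/\tau_m$, $\tau_m>0$. Put
$\Phi_m=2\pi m\cdot(I_m/\hbar-\beta)$ and $q=(-m_2,m_1)$. The orbits on this
torus are labeled by $\vartheta=q\cdot\theta$, and the averages of $V$ and
$\bA$ along them are
\begin{equation}
v(\vartheta)=\sum_jV_{jq}(I_m)e^{ij\vartheta},\qquad
\ba(\vartheta)=\sum_j\bA_{jq}(I_m)e^{ij\vartheta}.
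\end{equation}
The torus average is $\ba_0=\bA_0(I_m)$. The torus has an associated pendulum,
\begin{equation}
h(y,\vartheta)=\tfrac12Qy^2+\kappa v(\vartheta),\qquad
Q=q\cdot H_0''(I_m)\,q .
\end{equation}
Let $\bar\ba(y,\vartheta)$ be the time average of $\ba$ along the trajectory of
$h$ through $(y,\vartheta)$. For integer $r$, define
\begin{equation}
W_{mr}=F(\ba_0)W^0_{mr}+\int\frac{dy\,d\vartheta}{2\pi}
\bigl[F(\bar\ba)-F(\ba_0)\bigr]e^{-ir\tau_mh},
\label{W}
\end{equation}
where $W^0_{m0}=0$ and, for $r\ne0$,
\begin{equation}
W^0_{mr}=\int\frac{dy\,d\vartheta}{2\pi}\,e^{-ir\tau_mh}
=\frac{e^{-i\pi\,{\rm sgn}(r)/4}}{\sqrt{2\pi|r|\tau_mQ}}
\int_0^{2\pi}d\vartheta\,e^{-ir\tau_m\kappa v}.
\label{W0}
\end{equation}
For large $h$, $\bar\ba$ is the average of $\ba$ with weight
$(h-\kappa v)^{-1/2}$, so $\bar\ba-\ba_0=O(\kappa/h)$. The integral in
Eq.~(\ref{W}) therefore converges absolutely. It vanishes if $\kappa v$ is
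constant.

\medskip\noindent
{\bf Theorem.} {\it There is an $\alpha>0$ such that, as $\hbar\to0$, uniformly
for $0\le\epsilon\le\hbar^{1-\alpha}$,
\begin{equation}
\begin{split}
\rho^F={}&\frac{g(0)}{\hbar^2}\int d^2I\,F(\bA_0(I))\,\delta(E-H_0(I))\\
&+\frac{1}{2\pi\hbar^{3/2}}\sum_m\sum_{r\in\mathbb Z}
\tau_m\,g(r\tau_m)\,e^{ir\Phi_m}W_{mr}+O(\hbar^{-3/2+\alpha})
\end{split}
\label{main}
\end{equation}
for all $s$ outside a fraction $O(\hbar^M)$ of the cube in Eq.~(\ref{Hs}).
The excluded set does not depend on $\bA$, $F$, or $g$.}
\medskip

The double sum has finitely many nonzero terms. The first line and the terms
with $r=0$ give the smooth part explicitly.

For $F=1$, the weight $W^0_{mr}$ is the known uniform approximation for a
broken torus \cite{oz,ugt}. Our proof uses a resonant normal form of the kind
developed in \cite{blm}. Maci\`a and Rivi\`ere \cite{mr} showed that the
pendulum flow constrains quasimodes on a perturbed flat torus. The idea of
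varying a parameter to pass from quasimodes to eigenstates appears in
\cite{ak,gh}. The new results are the nonlinear weight in Eq.~(\ref{W}) and
the control of the eigenstates to the accuracy of the orbit terms.

\section{Analysis}

We use the scales
\begin{equation}
K=\hbar^{-\alpha},\quad \sigma=K^{-6},\quad \ell=\hbar^{1/5},\quad
\eta=\hbar^{1/2},\quad \zeta=\hbar K/\ell^2 ,
\end{equation}
so that $\kappa\le K$, and we put $M'=2M+40$. The letters $c,C$ denote positive
constants. When they occur as exponents they do not depend on $\alpha$.
Only finitely many powers $\sigma^{-C}$ will be used, and we choose $\alpha$
so small that all of them are below $\hbar^{-1/100}$.

Let $\phi(x)=\hbar\delta_g(\hbar x)$ and $\phi_n=\phi((E-E_n)/\hbar)$. We must
compute $\hbar\rho^F=\sum_nF(\bA_{nn})\phi_n$ up to $O(1/\eta K)$, and we call
an error of this size {\it admissible}. Since $\phi$ decays rapidly, levels
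outside the {\it window} $|E_n-E|\le\hbar K$ may be dropped or restored freely.

The plan is to show that each eigenstate lies in one block of a normal form,
and then to subtract from $\rho^F$ a true trace. The remainder comes from the
resonances, where we find it from the pendulum.

\medskip\noindent{\it Normal form.}
Symbols compose according to
\begin{equation}
(X\circ X')_q(I)=\sum_{q'+q''=q}
X_{q'}(I+\tfrac12\hbar q'')\,X'_{q''}(I-\tfrac12\hbar q'),
\label{comp}
\end{equation}
and $\|\hat X\|\le\sum_q\sup|X_q|$. Let $\mathcal S$ be the class of
trigonometric polynomials of bounded degree whose $k$th derivatives in
$(I,s_1,s_2)$ are $O(\ell^{-k})$ for all $k\ge0$. By Eq.~(\ref{comp}), the
commutator of two members of $\mathcal S$ lies in $(\hbar/\ell)\mathcal S$.

Write $H_s=H_1+Y$, with $H_1=H_0+s_1I_1+s_2I_2$ and $Y\in\hbar K\mathcal S$.
Take a smooth even $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
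Put $Y^{\rm res}_0=Y_0$ and $\Gamma_0=0$, and for $q\neq0$ put
\begin{equation}
Y_q^{\rm res}=\chi\Bigl(\frac{q\cdot\omega}{|q|\ell}\Bigr)Y_q,\qquad
\Gamma_q=\frac{Y_q-Y_q^{\rm res}}
{H_1(I+\frac12\hbar q)-H_1(I-\frac12\hbar q)} .
\end{equation}
The denominator is $\hbar\,q\cdot\omega+O(\hbar^3)$, so
$\Gamma\in(K/\ell)\mathcal S$. The operator $\hat\Gamma$ is anti-Hermitian,
$[\hat H_1,\hat\Gamma]=\hat Y-\hat Y^{\rm res}$, and commutation with
$\hat\Gamma$ maps $\mathcal S$ into $\zeta\mathcal S$. By Taylor's formula,
conjugation with $e^{\hat\Gamma}$ replaces $Y$ by $Y^{\rm res}$ plus a term in
$\hbar K\zeta\mathcal S$, up to any desired power of $\hbar$. We treat the new
term in the same way. Each repetition gains a factor $\zeta\le\hbar^{1/2}$, so
finitely many steps give a unitary $U$ with
\begin{equation}
U\hat H_sU^\dagger=\hat H'+\hat{\mathcal E},\qquad
H'=H_1+Y^{\rm res}+Z,\qquad Z\in\hbar K\zeta\mathcal S .
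\label{nf}
\end{equation}
Here $\|\hat{\mathcal E}\|$ and $\|\partial_i\hat{\mathcal E}\|$ are at most
$\hbar^{M'}$, and $\|\partial_iU\|\le1/\hbar$, where
$\partial_i=\partial/\partial s_i$ for $i=1,2$. For a fixed symbol $A$ that is
bounded with all its derivatives, Eq.~(\ref{comp}) also gives
\begin{equation}
\|U\hat AU^\dagger-\hat A\|=O(\zeta).
\label{UA}
\end{equation}

The operator $\hat H'$ connects $I$ to $I+\hbar q$ only if $|q|$ is below a
fixed bound and $|q\cdot\omega|\le3|q|\ell$ at both points. Let
$\Delta=\frac12(E-\min H_0)$ and $\mathcal N=\{|H_0-E|\le\Delta\}$. Near
$\mathcal N$, $|\omega|$ is bounded below. These inequalities therefore define
finitely many {\it zones} there, a fixed distance apart. We label each zone by
the primitive $m\perp q$ with $m\cdot\omega>0$.

By convexity, a lattice line $m\cdot I=J$ meets the zone $m$ in a segment of
length $O(\ell)$. The {\it blocks} are the segments that meet $\mathcal N$,
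together with the single lattice points of $\mathcal N$ that lie in no zone.
There are $O(\hbar^{-2})$ blocks, and their convex hulls are at least $c\hbar$
apart. The projector $\Pi_b$ onto a block commutes with $\hat H'$. On the
complement of all the blocks, $|\hat H'-E|\ge\Delta/2$.

\medskip\noindent{\it Nearly degenerate levels.}
Vary one $s_i$, and write $P=\hat P_i$. Choose $n_0=O(\hbar^{-2})$ so that
$E+\Delta<E_{n_0}\le C$ throughout the cube. For $n\le n_0$, the sum
$\Sigma_n=E_1+\cdots+E_n$ is concave in $s_i$ by the variational principle,
and $|\Sigma_n'|\le Cn$. Wherever $E_n<E_{n+1}$, second-order perturbation
theory gives
\begin{equation}
-\Sigma_n''=2\sum_{j\le n<k}\frac{|P_{jk}|^2}{E_k-E_j}.
\end{equation}
Integrating over $s_i$ and summing over $n\le n_0$, we find for any $\Omega>0$
\begin{equation}
\int ds_i\sum_{E_j\le E+\Delta}\ \sum_{0<E_k-E_j\le\Omega}|P_{jk}|^2
\le C\Omega\hbar^{-4}.
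\end{equation}
The eigenvalues form analytic branches in $s_i$ \cite{kato}. Apart from
isolated crossings, two branches that meet are identical, and $P$ is then a
scalar on their eigenspace. Exactly degenerate pairs thus have $P_{jk}=0$ for
almost every $s_i$.

Take $\Omega=\hbar^{2M+24}$. By Markov's inequality, outside a fraction
$O(\hbar^M)$ of the cube we have
\begin{equation}
\sum_{k\ne n,\ |E_k-E_n|\le\Omega}|(P_i)_{kn}|^2\le\hbar^{20}
\label{generic}
\end{equation}
for every $i$ and every level in the {\it shell} $|E_n-E|\le\Delta/4$.
This is the only condition that we impose on $s$.

Put $u_n=U|n\rangle$. Suppose that $\|\psi\|\le1$ and
$\|(\hat H'-E_n)\psi\|=O(\hbar^{M'-2})$. The part of $U^\dagger\psi$ on levels
with $|E_k-E_n|>\Omega$ then has norm $O(\hbar^{14})$. Since
$\|\hat P_i|n\rangle\|\le C$, Eq.~(\ref{generic}) implies
\begin{equation}
\langle\psi|U\hat P_iU^\dagger|u_n\rangle
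=(P_i)_{nn}\langle\psi|u_n\rangle+O(\hbar^{10}).
\label{deph}
\end{equation}

We apply this to $\psi=\Pi_bu_n$ and $i=1,2$. Differentiating Eq.~(\ref{nf})
gives
\begin{equation}
U\hat I_iU^\dagger=\hat I_i+\partial_i\hat Z+\partial_i\hat{\mathcal E}
-[(\partial_iU)U^\dagger,\hat H'+\hat{\mathcal E}].
\end{equation}
Between $\psi$ and $u_n$, the last two terms are $O(\hbar^{M'-1})$. The first
two commute with $\Pi_b$, and
$\|\partial_i\hat Z\|=O(\hbar^{7/5}K^2)=o(\hbar)$. Hence, if
$\|\Pi_bu_n\|^2\ge\hbar^8$, the point $I_{nn}$ lies within $o(\hbar)$ of the
convex hull of $b$. This can happen for only one block. Every level in the
shell therefore belongs to a unique block $b$, in the sense that
\begin{equation}
\|u_n-\Pi_bu_n\|=O(\hbar^3).
\label{oneblock}
\end{equation}
Let $\varphi_n$ be $\Pi_bu_n$, normalized. It satisfies
$\|(\hat H'-E_n)\varphi_n\|\le2\hbar^{M'}$.

This also lets us count levels. Since $\|(\hat H_0-E_n)\varphi_n\|\le C\hbar K$,
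at least half the weight of $u_n$ is on points of its block with
$|H_0-E_n|\le C\hbar K$. The $u_n$ are orthonormal, so a family of levels has
at most twice as many members as there are such points. In particular, the
window contains $O(K/\hbar)$ levels.

\medskip\noindent{\it The trace part.}
Let $f(I)$ be smooth, compactly supported, and equal to $F(\bA_0(I))$ near
$\mathcal N$. We write
\begin{equation}
\hbar\rho^F=\hbar\Tr f(\hat I)\,\delta_g(E-\hat H_s)+\sum_nD_n\phi_n,\qquad
D_n=F(\bA_{nn})-\langle n|f(\hat I)|n\rangle .
\label{split}
\end{equation}
To evaluate the trace, put
$c_q=e^{itH_1(I+\hbar q)/\hbar}
\langle I+\hbar q|e^{-it\hat H_s/\hbar}|I\rangle$.
Then $c_q=\delta_{q0}$ at $t=0$, and
\begin{equation}
i\dot c_q=\frac1\hbar\sum_{q'}Y_{q-q'}\bigl(I+\tfrac12\hbar(q+q')\bigr)\,
e^{it[H_1(I+\hbar q)-H_1(I+\hbar q')]/\hbar}\,c_{q'} .
\end{equation}
These equations make sense for all real $I$, and we need them only for bounded
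$I$ and $t$. Their generator is Hermitian, banded, and of norm $O(K)$, so
$\|(1+|q|)^kc\|=O(K^k)$. Its derivatives in $(I,t)$ have entries bounded by
$CK$ times powers of $1+|q|$. Setting $\hbar=0$ and $s=0$ at fixed $\kappa$
changes the entries by $O(\hbar K(1+|q|))$. By Duhamel's formula, each
derivative of $c_0$ is bounded by a power of $K$, and
\begin{equation}
c_0(I,t)=\int\frac{d^2\theta}{(2\pi)^2}
\exp\Bigl[-i\kappa\int_0^tV(I,\theta+\omega t')\,dt'\Bigr]+O(\hbar K^C).
\label{c0}
\end{equation}
We absorb the factor $e^{-it(H_1-H_0)/\hbar}=1+O(\hbar)$ into $c_0$. Poisson
summation then expresses the trace as
\begin{equation}
\frac1{\hbar^2}\sum_{k\in\mathbb Z^2}e^{-2\pi ik\cdot\beta}
\int\frac{dt\,d^2I}{2\pi\hbar}\;g\,f\,c_0\;
e^{i[t(E-H_0)+2\pi k\cdot I]/\hbar}.
\end{equation}
The phase is stationary where $H_0=E$ and $t\omega=2\pi k$. Large $k$ are
negligible, by integration by parts in $I$. The term $k=0$ gives the first
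line of Eq.~(\ref{main}). The other stationary points are
$(t,I)=(r\tau_m,I_m)$, with $k=rm$.

Near such a point, let $I^*(J)$ minimize $H_0$ on the line $m\cdot I=J$, and
let $H_*(J)$ be the minimum. The coordinates $I=I^*(J)+\xi q$ have unit
Jacobian. At $J_m=m\cdot I_m$ we have $H_*'=2\pi/\tau_m$. Stationary phase in
$(t,J)$ gives a factor $\tau_m/2\pi$, and in $\xi$ it gives $\eta$ times the
Fresnel integral in Eq.~(\ref{W0}). The time integral in Eq.~(\ref{c0}) equals
$r\tau_mv(\vartheta)$. The trace therefore equals the right side of
Eq.~(\ref{main}) with $W_{mr}$ replaced by $F(\ba_0)W^0_{mr}$. The error is
$O(K^C/\hbar)$, which is admissible in Eq.~(\ref{split}).

\medskip\noindent{\it Reduction to the pendulum.}
If the block of $n$ is a single point, Eqs.~(\ref{UA}) and (\ref{oneblock})
give $D_n=O(\zeta)$. These levels contribute $O(\hbar^{-2/5}K^2)$, which is
admissible.

Now fix a zone $m$. Only segments with $|H_*(J)-E|\le C\ell^2$ contain levels
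in the window, and for these $I^*(J)=I_m+O(\ell^2)$. On such a segment put
$I=I^*(J)+\eta yq$, so that $|y|\le C\ell/\eta$. Since $e^{i\vartheta}$ shifts
$y$ by $\eta$, symbols in $(y,\vartheta)$ are quantized with Planck constant
$\eta$. The operator $(\hat H'-H_*(J))/\hbar$ has the symbol
\begin{equation}
T=h+R,\qquad R=\sum_jR_j(y)e^{ij\vartheta},\qquad
|\partial_y^kR_j|\le C_k\,\ell K\,(1+|y|)^{2-k},
\label{T}
\end{equation}
with finitely many $j$. To check this bound, use $\eta/\ell\le C/(1+|y|)$ and
consider the four contributions to $R$:
\begin{itemize}
\item The kinetic term $T_0=(H_0-H_*)/\hbar$ has $T_0(0)=T_0'(0)=0$,
$T_0''=Q+O(\ell)$, and $T_0^{(k)}=O(\eta^{k-2})$ for $k\ge3$.
\item Freezing the coefficients of $V$ at $I_m$ costs $O(\ell K)$.
\item The cutoff $\chi$ differs from $1$ only where $K\le C\zeta y^2$.
\item The terms from $Z$ and $s$ are $O(K\zeta)$.
\end{itemize}
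In the last three contributions, each $y$ derivative gains a factor
$\eta/\ell$. We extend $T$ to the whole line by cutting off $R$ smoothly at a
large multiple of $\ell/\eta$. The bounds persist, and the segment remains
invariant.

Write $\nu_n=(E_n-H_*(J))/\hbar$ and
$\langle X\rangle=\langle\varphi_n|\hat X|\varphi_n\rangle$. Then
$-CK\le\nu_n\le C\ell^2/\hbar$ and
$\|(\hat T-\nu_n)\varphi_n\|\le2\hbar^{M'-1}$. Within the segment, $\bA$ acts
as $\bA^{(m)}=\sum_j\bA_{jq}(I)e^{ij\vartheta}$. Since $\bA_0$ varies there by
$O(\ell)$, Taylor's formula and Eq.~(\ref{UA}) give
\begin{equation}
D_n=F(\langle\bA^{(m)}\rangle)-F(\langle\bA_0\rangle)+O(\ell^2).
\label{Dn}
\end{equation}
By the counting rule above, for $\nu\ge K$ one segment has $O(\sqrt\nu/\eta)$
levels with $\nu_n\le\nu$. The whole zone has $O(K\sqrt\nu/\eta)$ such levels
in the window.

\medskip\noindent{\it High levels.}
Suppose that $\nu=\nu_n\ge1/\sigma$. Write $T=T_0+T_1$, where $T_0$ is the
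extended kinetic term. The coefficients of $T_1$ are $O(K)$, and their
derivatives are $O(K\eta/\ell)=O(K/\sqrt\nu)$. Since
$\|(\hat T_0-\nu)\varphi_n\|\le CK$, the part of $\varphi_n$ in $Qy^2\le\nu$
has norm $O(K/\nu)$.

Let $\chi_1(y)$ vanish for $Qy^2\le\nu/4$ and equal $1$ for $Qy^2\ge\nu/2$,
with $\chi_1'=O(\nu^{-1/2})$. Harmonics of $\bA^{(m)}$ with $|j|>1/\eta$ are
negligible. For $0<|j|\le1/\eta$, put
\begin{equation}
X_j=\frac{\chi_1\bA_{jq}}{T_0(y+\frac12j\eta)-T_0(y-\frac12j\eta)} .
\end{equation}
Then $[\hat T_0,\hat X]$ has the symbol $\chi_1(\bA^{(m)}-\bA_0)$. We have
$X_j=O(1/\eta\sqrt\nu)$ and $X_j'=O(1/\eta\nu)$, with rapid decay in $j$, so
$\|[\hat T_1,\hat X]\|=O(K/\nu)$. The expectation of $[\hat T,\hat X]$ in
$\varphi_n$ is negligible. Therefore
$\langle\bA^{(m)}-\bA_0\rangle=O(K/\nu)$, and
\begin{equation}
D_n=O(K/\nu_n+\ell^2).
\end{equation}
Summing over dyadic ranges of $\nu_n$, these levels contribute
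$O(K^2\sqrt\sigma/\eta+K\hbar^{-2/5})$. This is admissible because
$\sqrt\sigma=K^{-3}$.

\medskip\noindent{\it Low levels.}
Call a symbol {\it tame} if it and each of its derivatives are bounded by a
power of $1/\sigma$. For $\nu_n\le3/\sigma$, Eq.~(\ref{T}) gives
$\|(1+\hat y^2)\varphi_n\|\le C/\sigma$, and hence
$\|(\hat h-\nu_n)\varphi_n\|\le C\ell K/\sigma$. Expanding Eq.~(\ref{comp}) in
$\eta$, we obtain
\begin{align}
\langle(h-\nu_n)X\rangle&=O(\ell\sigma^{-C})
&&\text{if $(1+y^2)X$ is tame,}\label{ra}\\
\langle\{h,X\}\rangle&=O(\ell\sigma^{-C})
&&\text{if $X$ is tame and vanishes for $|y|\ge C/\sigma$.}\label{rb}
\end{align}
For the second line, the expectation of $[\hat T,\hat X]$ is negligible, while
$\|[\hat R,\hat X]\|=O(\eta\ell\sigma^{-C})$.

We also need an elliptic estimate, valid for all $\nu_n$. If $G/(1+y^2)$ is
tame and $|T-\nu_n|\ge c\sigma(1+y^2)$ on the support of $G$, then
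\begin{equation}
\|\hat G\varphi_n\|=O(\hbar^{M'-2}).
\label{ell}
\end{equation}
This is the usual parametrix construction \cite{zw}. One divides $G$ by
$T-\nu_n$, corrects the error in Eq.~(\ref{comp}), and repeats. After $k$ steps
the remainder is $\eta^k(1+y^2)$ times a tame symbol, and a fixed $k$ suffices.

The function $\kappa v$ has finitely many critical values. Call $\nu$
{\it regular} if its distance from them is at least $\sigma$. For a
trigonometric polynomial, $|v'(\vartheta)|$ is at least $c$ times the distance
of $v(\vartheta)$ from the critical values. Thus $|\nabla h|\ge c\sigma$ in the
band $|h-\nu|\le\sigma/2$ around a regular $\nu\le3/\sigma$. The trajectories
in the band are closed curves, and their length and curvature are bounded by
powers of $1/\sigma$. By the implicit function theorem, the following
operations therefore preserve tameness in the band: taking time averages,
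solving $\{h,X\}=G-\bar G$ by integration along trajectories, and dividing by
$h-\nu$ a symbol that vanishes on $h=\nu$.

Let $\nu_n\le3/\sigma$ be regular. The set $h=\nu_n$ is not empty, by
Eq.~(\ref{ra}) with $X=1/(h-\nu_n)$. One possibility is that it consists of two
rotations exchanged by $y\to-y$. We count these as a single well $w$, with
$\chi_w=1$. Otherwise it has one closed curve over each well $w$, that is, each
component of $\{\kappa v\le\nu_n\}$. We then choose a tame
$\chi_w(\vartheta)\in[0,1]$, equal to $1$ on the corresponding component of
$\{\kappa v\le\nu_n+\sigma/2\}$ and supported in that of
$\{\kappa v\le\nu_n+3\sigma/4\}$.

We claim that $\varphi_n$ lies in one well. Equation~(\ref{ell}) applies to
$1-\sum_w\chi_w$. It also applies to $[\hat T,\chi_w]$, whose symbol is
supported where $\chi_w$ varies, up to negligible terms. Thus the
$\langle\chi_w\rangle$ add up to $1$ with negligible error, and
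$\psi=\Pi_b\chi_w\varphi_n$ may be used in Eq.~(\ref{deph}). If there are
several wells, $v$ is not constant, so $\cos\vartheta$ and $\sin\vartheta$ are
among the $P_i$. With Eq.~(\ref{UA}) we obtain
\begin{equation}
\langle\chi_we^{i\vartheta}\rangle
=(e^{iq\cdot\theta})_{nn}\,\langle\chi_w\rangle+O(\hbar^{1/2}).
\end{equation}
Here we have dropped $\Pi_b$, which is allowed because $\varphi_n$ has
amplitude $O(\hbar/\ell^2\sigma)$ at the ends of the segment.

If $\langle\chi_w\rangle\ge\hbar^{1/4}$, the complex number
$(e^{iq\cdot\theta})_{nn}$ is therefore within $O(\hbar^{1/4})$ of the convex
hull of the arc $\{e^{i\vartheta}:\vartheta\in{\rm supp}\,\chi_w\}$. These arcs
are separated by gaps of at least $c\sigma/K$, so their hulls are at least
$c\sigma^2/K^2$ apart. Hence one well $w(n)$ carries all but $O(\hbar^{1/4})$
of the weight, as claimed.

Now let $G$ be tame and even in $y$, and let $\bar G_w$ be its time average on
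the trajectory in the well $w$. Choose a tame $X$, supported in the band, with
$\{h,X\}=G-\bar G_w$ on each of these trajectories. The symbol
$G-\sum_w\bar G_w\chi_w-\{h,X\}$ vanishes on $h=\nu_n$, so it has the form
required in Eq.~(\ref{ra}). Together with Eq.~(\ref{rb}), this gives
\begin{equation}
\langle G\rangle=\bar G_{w(n)}+O(\ell\sigma^{-C}).
\label{avg}
\end{equation}
Put $D=F(\bar\ba)-F(\ba_0)$. On the segment, $\bA^{(m)}=\ba+O(\ell)$ and
$\bA_0=\ba_0+O(\ell)$. Equations~(\ref{Dn}) and (\ref{avg}) then show that
$D_n$ is the value of $D$ on the trajectory assigned to $n$, up to
$O(\ell\sigma^{-C})$.

\medskip\noindent{\it Summation.}
If $G$ is tame and supported in $|h|\le2/\sigma$, then for each segment $b$
\begin{equation}
\sum_{n\in b,\ \nu_n\le3/\sigma}\langle G\rangle
=\int\frac{dy\,d\vartheta}{2\pi\eta}\,G+O(\sigma^{-C}).
\label{blocksum}
\end{equation}
Indeed, $\Tr\Pi_b\hat G\Pi_b$ is a Riemann sum for the right side. To obtain
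the left side, evaluate this trace in the basis $u_n$. Levels of $b$ with
$\nu_n>3/\sigma$ are negligible by Eq.~(\ref{ell}), and other levels in the
shell are negligible by Eq.~(\ref{oneblock}). Levels outside the shell have
total weight $O(\hbar^{2M'-1})$ on $b$, since the spectrum of $\hat H'$ on $b$
is within $C\ell^2$ of $E$.

We first take $G=\Theta_1(h)$, where $\Theta_1\ge0$ is tame, equals $1$ within
$2\sigma$ of a critical value, and vanishes beyond $3\sigma$. By
Eq.~(\ref{ra}), $\langle G\rangle=\Theta_1(\nu_n)+O(\ell\sigma^{-C})$. The
support of $G$ has area $O(\sqrt\sigma)$. A segment thus has
$O(\sqrt\sigma/\eta)$ levels within $2\sigma$ of a critical value. Only $O(K)$
segments have such levels in the window, so their contribution is admissible.

Next let $\Theta(\nu)\in[0,1]$ be tame and supported on the regular values with
$|\nu|\le2/\sigma$. We take it equal to $1$ when $|\nu|\le1/\sigma$ and $\nu$
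is at least $2\sigma$ from the critical values. The preceding estimate and the
one for high levels allow us to insert $\Theta(\nu_n)$ into
$\sum D_n\phi_n$. Put $x_J=(E-H_*(J))/\hbar$. Only the $O(1/\sigma)$ segments
with $|x_J|\le3/\sigma$ now matter. For these we take
$G=\Theta(h)\phi(x_J-h)D$. Every level with $\nu_n\le3/\sigma$ satisfies
\begin{equation}
\Theta(\nu_n)\phi_nD_n=\langle G\rangle+O(\ell\sigma^{-C}).
\end{equation}
This follows from Eq.~(\ref{avg}) if $\nu_n$ is regular. If it is not, then
$\Theta(\nu_n)=0$, and it follows from Eq.~(\ref{ra}). By Eq.~(\ref{blocksum}),
the zone therefore contributes
\begin{equation}
\sum_J\int\frac{dy\,d\vartheta}{2\pi\eta}\,\Theta(h)\,\phi(x_J-h)\,D ,
\end{equation}
with the admissible error $O(\ell\sigma^{-C}/\eta)$.

We may replace $x_J$ by $2\pi(J_m-J)/\hbar\tau_m$, since the difference is
$O(\hbar/\sigma^2)$, and then extend the sum to all
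$J\in\hbar(\mathbb Z+m\cdot\beta)$. The sum $\sum_J|\phi(x_J-h)|$ is bounded,
and $D=O(K/h)$ for $h\ge1/\sigma$. Removing $\Theta$ thus costs
$O(K\sqrt\sigma/\eta)$, which is admissible. Finally, Poisson summation gives
\begin{equation}
\sum_J\phi\Bigl(\frac{2\pi(J_m-J)}{\hbar\tau_m}-h\Bigr)
=\frac{\tau_m}{2\pi}\sum_rg(r\tau_m)\,e^{ir\Phi_m}e^{-ir\tau_mh}.
\end{equation}
This produces the integral in Eq.~(\ref{W}). A direction $m$ without a zone has
constant $v$, so that integral vanishes for it. Adding the trace part completes
the proof of Eq.~(\ref{main}).

Some condition on $s$ is necessary, even at $\epsilon=0$. Take
$H_0=\frac12|I|^2$, $\beta=0$, $s=0$, and real eigenfunctions. If $A$ is an odd
function of $I$ alone, then every $A_{nn}$ vanishes. If $A$ is not identically
zero on the energy curve, Eq.~(\ref{main}) would instead give
$\rho^{(A,A)}$ a term of order $\hbar^{-2}$.

\section{Extensions}

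We now extract the two product rules from Eq.~(\ref{main}), along with their
corrections. Put $y=\sqrt\kappa\,u$ and $h=\kappa z$, so that
$z=\frac12Qu^2+v$. In these variables $\bar\ba$ does not depend on $\kappa$,
and
\begin{equation}
W_{m0}=\sqrt\kappa\,\gamma_m,\qquad
\gamma_m=\int\frac{du\,d\vartheta}{2\pi}\,[F(\bar\ba)-F(\ba_0)] .
\end{equation}
If $F$ is linear, $\gamma_m=0$. To see this, note that $\bar\ba-\ba_0$ and
$\ba-\ba_0$ have the same integral over $z\le z_0$, and the latter integral
tends to zero as $z_0\to\infty$. For two operators and $g(0)=1$, the smooth
term is therefore
\begin{equation}
\rho_0^{(A,B)}=\frac1{\hbar^2}\Bigl[\int d^2I\,A_0B_0\,\delta(E-H_0)
+\sqrt\epsilon\sum_m\tau_m\int\frac{du\,d\vartheta}{(2\pi)^2}
(\bar a-a_0)(\bar b-b_0)\Bigr].
\end{equation}

\medskip\noindent{\it Weak perturbations.}
As $\kappa\to0$ with $r\neq0$, dominated convergence gives
\begin{equation}
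W_{mr}=F(\ba_0)\sqrt{\frac{2\pi}{|r|\tau_mQ}}\;e^{-i\pi\,{\rm sgn}(r)/4}
+\sqrt\kappa\,[\gamma_m+o(1)] .
\label{BT}
\end{equation}
The first term is the Berry--Tabor amplitude multiplied by $F$ of the torus
averages. This proves the integrable conjecture of \cite{mw}, in our setting,
whenever $\epsilon/\hbar\to0$. The case $\epsilon=0$ is elementary: for almost
every $s$ the eigenstates are the $|I\rangle$, and $\rho^F$ is a trace.

The correction in Eq.~(\ref{BT}) is of order $\sqrt{\epsilon/\hbar}$, whereas
for a single matrix element it is of smaller order. For $F=A^2$, the
coefficient $\gamma_m$ is positive unless $\bar a$ is constant.

\medskip\noindent{\it Isolated orbits.}
Now let $\kappa\to\infty$ with $\kappa\le\hbar^{-\alpha}$, and fix $r\neq0$.
Suppose that the critical points $\vartheta_p$ of $v$ are nondegenerate, and put
$\lambda_p=|Qv''(\vartheta_p)|^{1/2}$. Each critical point gives an isolated
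orbit $p$ of $H$, which is stable at a minimum and unstable at a maximum
\cite{oz,ugt}. Its action is
$2\pi m\cdot I_m-\epsilon\tau_mv(\vartheta_p)+O(\epsilon^2)$, its stability
factor is $|\det(\mathcal M_p^r-1)|^{1/2}\simeq|r|\tau_m\lambda_p\sqrt\epsilon$
with $\mathcal M_p$ the monodromy matrix, and its averages are
$\bA_p=\ba(\vartheta_p)$ up to $O(\epsilon)$. Stationary phase gives
$W^0_{mr}\simeq\sum_pW^{(p)}$, where
\begin{equation}
W^{(p)}=\frac{e^{-ir\tau_m\kappa v(\vartheta_p)}}{\tau_m\lambda_p\sqrt\kappa}
\times\begin{cases}1/(ir)&\text{at a minimum,}\\
1/|r|&\text{at a maximum.}\end{cases}
\end{equation}
Inserted in Eq.~(\ref{main}), these are Gutzwiller's terms. The error in
Eq.~(\ref{main}) is smaller than they are by a factor $O(\hbar^{\alpha/2})$.

If the maxima of $v$ have distinct heights, we claim that
\begin{equation}
W_{mr}=\sum_pW^{(p)}\bigl[F(\bA_p)+O(1/\log\kappa)\bigr].
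\label{G}
\end{equation}
This is the orbit weight of Eq.~(\ref{mw}), now with an error bound.

To prove Eq.~(\ref{G}), put $\Lambda=r\tau_m\kappa$ and write
\begin{equation}
W_{mr}=\frac{\sqrt\kappa}{2\pi}\int dz\,\mathcal G(z)e^{-i\Lambda z},\qquad
\mathcal G(z)=\sum_ot_oF(\bar\ba_o).
\end{equation}
The sum is over the closed trajectories $o$ of $\frac12Qu^2+v$ with energy $z$,
and $t_o$ is the period. The function $\mathcal G$ is smooth away from the
critical values. For large $z$ it is $z^{-1/2}$ times a smooth function of
$1/z$. Only the critical values therefore contribute. At a minimum a new
trajectory appears, and $\mathcal G$ jumps by $(2\pi/\lambda_p)F(\bA_p)$.
Integration by parts gives $W^{(p)}[F(\bA_p)+O(1/\kappa)]$.

Near a maximum, put $x=z-v(\vartheta_p)$ and $L=\log(1/|x|)$. In a Morse
coordinate $\xi$ with $v=v(\vartheta_p)-\xi^2$, the time integrals have the
weight $(x+\xi^2)^{-1/2}$. We Taylor expand the integrand and use
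\begin{equation}
\int_0^1\frac{d\xi}{(x+\xi^2)_+^{1/2}}=\tfrac12L+\log\bigl(1+\sqrt{1+x}\,\bigr),
\end{equation}
which holds for both signs of $x$, the integral being taken over $x+\xi^2>0$.
For smooth $\psi(\vartheta)$ it follows that
\begin{equation}
\oint_o\psi\,dt=\frac{n_o}{\lambda_p}\,\psi(\vartheta_p)L+C_o+O(|x|L),
\label{log}
\end{equation}
where $n_o$ is the number of passages near the saddle. The same error bound
holds after applying $x\partial_x$ once or twice. Because the heights are
distinct, these trajectories approach no other saddle. On either side of $x=0$
we have $\sum_on_o=2$, and $\sum_oC_o$ is the same on both sides.

Taking $\psi=1$ and $\psi=\ba-\bA_p$ shows that $\bar\ba_o-\bA_p=O(1/L)$.
We expand $F$ about $\bA_p$. Up to smooth terms from other trajectories,
\begin{equation}
\mathcal G=\frac{2}{\lambda_p}F(\bA_p)L+{\rm const}+\mathcal G_1,
\end{equation}
where $\mathcal G_1=O(1/L)$ and $x^k\mathcal G_1^{(k)}=O(1/L^2)$ for $k=1,2$.
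The Fourier transform of $L$ is $\pi/|\Lambda|$, which gives
$W^{(p)}F(\bA_p)$. For $\mathcal G_1$ we integrate by parts once, and once more
on $|x|>1/|\Lambda|$. The result is $O(1/|\Lambda|\log|\Lambda|)$, and
Eq.~(\ref{G}) follows.

\medskip\noindent{\it The logarithmic correction.}
If $v$ has only one maximum, the correction can be found explicitly. Let
\begin{equation}
{\bf d}=\int_0^{2\pi}
\frac{[\ba(\vartheta)-\bA_p]\,d\vartheta}{\sqrt{2Q[v(\vartheta_p)-v(\vartheta)]}}
\end{equation}
be the time integral of $\ba-\bA_p$ along the separatrix. By Eq.~(\ref{log}),
on both sides of $x=0$,
\begin{equation}
\mathcal G=\Psi(L)+O(|x|L),\qquad
\Psi=t\,F(\bA_p+2{\bf d}/t),\qquad t=2L/\lambda_p+{\rm const}.
\end{equation}
The remainder contributes $O(|\Lambda|^{-3/2})$. We insert an even cutoff near
$x=0$ and integrate by parts. Since $\Psi''=O(L^{-3})$, the Fourier transform
of $\Psi$ is
\begin{equation}
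\frac2\Lambda\int_0\Psi'(L)\,\frac{\sin\Lambda x}{x}\,dx
=\frac{\pi}{|\Lambda|}\bigl[\Psi'(\log|\Lambda|)+O(\log^{-3}|\Lambda|)\bigr].
\end{equation}
The weight of the unstable orbit is thus
\begin{equation}
F(\bA_p)-\frac{\lambda_p^2}{2\log^2\kappa}\;
{\bf d}\cdot F''(\bA_p)\,{\bf d}+O(\log^{-3}\kappa).
\end{equation}
For two operators it is
$A_pB_p-\lambda_p^2d_Ad_B/\log^2(\epsilon/\hbar)$, to this order. The product
rule is approached slowly, and its correction depends on the observables away
from the orbit. This reflects the logarithmic concentration of eigenstates at
an unstable point found by Colin de Verdi\`ere and Parisse \cite{cvp}.

\medskip\noindent{\it Failure of the product rule.}
The condition on the maxima cannot be dropped. Take $H_0=\frac12|I|^2$,
$\beta=0$, $A=B=\cos\theta_2$, and
\begin{equation}
V=\cos2\theta_2+\cos(\theta_1+\theta_2).
\end{equation}
For $m=(\pm1,0)$ we have $v=\cos2\vartheta$ and $a=\cos\vartheta$. A libration
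is symmetric about $\vartheta=\pm\pi/2$, and a rotation is invariant under
$\vartheta\to\vartheta+\pi$. In both cases $\bar a=0$. For all other $m$,
$a=0$. Equation~(\ref{main}) therefore gives
\begin{equation}
\rho^{(A,A)}=O(\hbar^{-3/2+\alpha}).
\end{equation}
But the two unstable orbits, at $\vartheta=0$ and $\pi$, have $A_p^2=1$ and
equal $W^{(p)}$, while the stable orbits have $A_p=0$. Equation~(\ref{mw})
predicts oscillations of size
$\hbar^{-3/2}\kappa^{-1/2}\ge\hbar^{-3/2+\alpha/2}$, and these are absent.
The reason is that a trajectory near the separatrix visits both unstable orbits
equally. An eigenstate averages $A$ over the two before the square is taken.

\section{Conclusions}

Equation~(\ref{main}) is a trace formula for any smooth function of any number
of diagonal matrix elements, with an explicit smooth term and a power-saving
error. In weakly perturbed systems with two freedoms, it proves the
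Berry--Tabor product rule left open in \cite{hs}. It proves the weight in
Eq.~(\ref{mw}) for the isolated orbits of a broken torus when the maxima of $v$
are distinct, and it shows that this weight can fail when they are not. It also
gives the weight that replaces both rules when $\epsilon\sim\hbar$.

The exponent $\alpha$ is small, and we have not tried to optimize it. At fixed
$\epsilon$ the chaotic layers hold many levels, and the normal form no longer
describes them. That case, like the strongly chaotic one, requires a different
method.

\end{document}
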